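\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hck}{\mathrm{Hck}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Mant}{\mathrm{Mant}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Spd}{\operatorname{Spd}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\sHom}{R\mathcal{H}om}
\newcommand{\cInd}{\text{c-}\mathrm{Ind}}
\newcommand{\cE}{\mathcal{E}}
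\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\title[The Cohomology of Metaplectic Local Shtuka Spaces]{The Cohomology of Metaplectic Local Shtuka Spaces and a Kottwitz Formula for Covering Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every \'etale metaplectic cover of a reductive $p$-adic group, and in particular every Brylinski--Deligne cover, determines finite covers of local shtuka spaces on which non-linear groups act. We prove that the cohomology of these spaces takes integral genuine representations of finite length to representations of finite length, and we compute the resulting characters on all elliptic elements. This extends to covering groups the character formula by which Hansen, Kaletha and Weinstein treated the Kottwitz conjecture. There is no restriction on the group, on $p$, or on the degree of the cover. The formula singles out a notion of stable conjugacy in an arbitrary cover. We deduce that elliptic genuine characters have an endoscopic decomposition, and that the stable ones admit a Jacquet--Langlands transfer to covers of inner forms.
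\end{abstract}

\section{Introduction}

The purpose of this paper is to describe, on elliptic elements, the $\ell$-adic cohomology of certain finite covers of local shtuka spaces. The groups acting on these covers are metaplectic rather than linear.

For linear groups the cohomology of Rapoport--Zink spaces, and of local shtuka spaces in general, is recorded by maps $\Mant$ between Grothendieck groups. The Kottwitz conjecture \cite[Conj.~7.3]{RV} predicts these maps on supercuspidal $L$-packets. For unramified spaces of EL-type it was proved by Shin \cite{Shi}. For the same spaces, Bertoloni Meli \cite{BM} gave a formula on all essentially square integrable representations, assuming the Harris--Viehmann conjecture. For arbitrary reductive groups, Hansen, Kaletha and Weinstein \cite{HKW} showed that the character of $\Mant(\rho)$ at an elliptic element $g$ is a weighted sum of the values of the character of $\rho$ at stable conjugates of $g$. Given the endoscopic character identities, this is the Kottwitz conjecture up to the Weil group action and a non-elliptic error.

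We prove such a formula for every cover. There are two difficulties beyond the linear case. First, it is not clear what the formula should say, since a stable conjugate of $g$ has several lifts to the cover. For covers of symplectic groups, the choice of lift is the subject of \cite{Li2}. Second, the Hecke kernels have monodromy around the boundary of Schubert cells, of order possibly divisible by $p$. The computation of local terms in \cite{HKW} passes to characteristic $p$, and is not available for such kernels.

We now set up the statements. Let $F$ be a finite extension of $\Q_p$, with completed algebraic closure $C$. Our data are
\begin{enumerate}
\item a connected reductive group $G$ over $F$, with absolute cocharacter lattice $Y$ and Weyl group $W$,
\item a cyclic group $A$ of finite order $n$,
\item an \emph{\'etale metaplectic cover} $\fc$, that is, a rigidified section of $A(1)[4]$ over the classifying stack $BG$ (\cite{Del}, \cite{Zha}).
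\end{enumerate}
Every $n$-fold cover in the sense of Brylinski and Deligne \cite{BD} arises in this way \cite{Zha}. The cover $\fc$ has a $W$-invariant quadratic form $Q\colon Y\to A(-1)$. Let $Y^\sharp\subset Y$ be the radical of the associated bilinear form $B_Q$. It is the weight lattice of the metaplectic dual group (\cite{FL}, \cite{Wei}).

For each $b\in B(G)$ there is a $G$-bundle $\cE_b$ on the Fargues--Fontaine curve and a central extension $\wt G_b$ of $G_b(F)$ by $A$. For $b=1$ this is the usual covering group, and for basic $b$ such extensions were introduced by Shi and Zhao \cite{SZ}. Suppose that $b$ is basic. We call $\tilde g\in\wt G_b$ \emph{elliptic} if its image in $G_b(F)$ is strongly regular and its centralizer $T$ is an elliptic torus. A cocharacter $\nu$ of $T_C$ then defines a modification $\cE_b[\nu]$, which is again basic. For $\nu\in Y^\sharp$ we construct a canonical elliptic element $\iota_\nu\tilde g$ in the cover attached to $\cE_b[\nu]$. These are our \emph{stable conjugates} of $\tilde g$.

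Let $b'$ be basic, let $b$ be arbitrary, and let $\lambda\in Y^\sharp$ be dominant. We show that the infinite level space of modifications of type $\lambda$ between $\cE_{b'}$ and $\cE_b$ carries a canonical $A$-torsor, with commuting actions of $\wt G_b$ and $\wt G_{b'}$. Fix a prime $\ell\nmid pn|W|$ and an $\ell$-adic character $\varepsilon$ of $A$. A representation is \emph{genuine} if $A$ acts on it by $\varepsilon$. To a genuine representation $\rho$ of $\wt G_b$ with an invariant lattice we attach cohomology groups $H^i_c(b,b',\lambda)[\rho]$ (see \S\ref{sec:twisted}). Write $\Mant_{b,b',\lambda}(\rho)$ for their alternating sum and $\Theta$ for Harish-Chandra characters.

\begin{theorem}\label{main}
Let $\rho$ be an integral genuine representation of $\wt G_b$ of finite length. Then each $H^i_c(b,b',\lambda)[\rho]$ is a genuine representation of $\wt G_{b'}$ of finite length. For every elliptic $\tilde g\in\wt G_{b'}$,
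\[
\Theta_{\Mant_{b,b',\lambda}(\rho)}(\tilde g)=\sum_{\substack{\nu\in W\lambda\\ \cE_{b'}[\nu]\cong\cE_b}}\Theta_\rho(\iota_\nu\tilde g).
\]
In particular, if $b$ is not basic, this character vanishes on all elliptic elements.
\end{theorem}

Let $V$ be a representation of the metaplectic dual group. The combination $\sum_\lambda\dim V[\lambda]\cdot\Mant_{b,b',\lambda}(\rho)$ then has character $\sum_\nu\dim V[\nu]\,\Theta_\rho(\iota_\nu\tilde g)$, where $\nu$ runs over all weights with $\cE_{b'}[\nu]\cong\cE_b$. For $A=1$ this is, up to sign and conventions, the formula of \cite{HKW}.

The proof works with a gerbe on $\Bun_G$. This gerbe was proposed by Zhao \cite{Zha}, following \cite{GL}, in connection with announced joint work with Gaisin, Imai and Koshikawa. We prove the facts about it that we need. The key observation is that the change of the gerbe along a Hecke correspondence is \emph{algebraic}, even when $p$ divides $n$. At Iwahori level we can therefore factor a Hecke operator into transforms along $\mathbb P^1$-bundles with Kummer kernels, as in the monodromic Hecke categories of \cite{LY}. We apply the trace formalism of \cite{HKW} to one factor at a time. Neither a twisted Satake equivalence nor a degeneration to characteristic $p$ is needed.

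In \S\ref{sec:stab} we draw consequences for complex representations. For basic $b$, let $R_b$ be the group of functions on the elliptic set of $\wt G_b$ that are restrictions of genuine virtual characters. Let $Y_0^\sharp$ be the intersection of $Y^\sharp$ with the coroot lattice, and let $\kappa$ be a $W$-orbit of complex characters of $Y_0^\sharp$. We call a class function $\Theta$ on the elliptic set \emph{$\kappa$-stable} if, for each $\tilde g$, the function $\nu\mapsto\Theta(\iota_\nu\tilde g)$ on $Y_0^\sharp$ is a linear combination of the members of $\kappa$. For $\kappa=\{1\}$ we say \emph{stable}.

\begin{theorem}[Endoscopic decomposition]\label{endo}
The space $R_b\otimes\C$ is the direct sum of its $\kappa$-stable subspaces. There is an integer $M\ge1$, depending only on the root system of $G$, such that $M$ times the stable component of any element of $R_b$ lies in $R_b$.
\end{theorem}

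\begin{theorem}[Jacquet--Langlands transfer]\label{JL}
Let $b,b'$ be basic, and suppose that modifications of type $\nu\in Y^\sharp$ lead from the component of $\cE_{b'}$ to that of $\cE_b$. Then $\Theta\mapsto\Theta\circ\iota_\nu$ is an isomorphism from the stable subspace of $R_b\otimes\Q$ to the stable subspace of $R_{b'}\otimes\Q$. If $\Theta\in R_b$ is stable, then $|W\nu|\cdot\Theta\circ\iota_\nu$ lies in $R_{b'}$.
\end{theorem}

For linear groups, the decomposition and the transfer with complex coefficients are due to Arthur \cite{Art} and rest on endoscopic transfer. The idea of reading stability off the formula of \cite{HKW} is due to Fu \cite{Fu} and to Kazhdan and Varshavsky \cite{KV}. For covers, earlier work includes the metaplectic correspondence for general linear groups \cite{FK}, the epipelagic packets of \cite{Li2} and the depth zero packets of \cite{LZ}. Our proofs are local and use no transfer of orbital integrals.

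We do not treat the action of the Weil group or the character at non-elliptic elements. We also do not construct $L$-packets for covers, and this is why Theorem \ref{main} is stated as an identity of characters. Appendix \ref{sec:ex} spells out the results for covers of $\mathrm{SL}_2$ and for the Kazhdan--Patterson covers of $\mathrm{GL}_r$.

\section{Metaplectic Gerbes and Stable Conjugacy}

In this section we construct the gerbe on $\Bun_G$, determine how it changes under modifications, and define the maps $\iota_\nu$. The prime $\ell$ plays no role here.

\subsection{Notation and Preliminary Definitions}

Let $\mathbb F_q$ be the residue field of $F$, let $k$ be its algebraic closure, and let $\Gamma$ be the absolute Galois group of $F$. We follow \cite{FS} for the geometry of $\Bun_G$, a v-stack over $*=\Spd k$. For an affinoid perfectoid $S$ over $k$, we write $X_S$ and $X_S^{\mathrm{alg}}$ for the adic and schematic Fargues--Fontaine curves. They have the same $G$-bundles.

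All cohomology is \'etale cohomology. A \emph{section} of a complex is a point of its underlying space. Thus a section of $R\Gamma(S,A)[2]$ is an $A$-gerbe on $S$. We write gerbes additively, and we use the same symbol for a gerbe and its total space.

For a torus $T$ over $C$ with cocharacter lattice $Y$, we have $H^2(BT,A)=\Hom(Y,A(-1))$. The group $H^4(BT,A(1))$ is the group of quadratic forms $Y\to A(-1)$. Restricting $\fc$ to a maximal torus gives the form $Q$.

\subsection{The Gerbe on $\Bun_G$}

\begin{lemma}\label{trace}
The v-sheaf $S\mapsto R\Gamma(X_S,A(1))$ is the constant sheaf with value $R\Gamma(F,A(1))$.
\end{lemma}

\begin{proof}
We may take $S$ strictly totally disconnected. The base change of $X_S^\diamond$ to $C$ is $Z=(S\times_{\mathbb F_q}\operatorname{Spa}C^\flat)/\varphi_S^{\Z}$. By descent along $C/F$, it suffices to show that $R\Gamma(Z,\Z/r)=C^0(|S|,\Z/r)$ for every prime $r$.

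Suppose $r\ne p$. By \cite[Thm.~19.5]{Sch} we may replace $\operatorname{Spa}C^\flat$ by $\Spd k$. We then obtain the cohomology of $\Z$ acting by translation on $C^0(|S|\times\widehat\Z,\Z/r)$, which is $C^0(|S|,\Z/r)$.

Suppose $r=p$. The perfectoid space $Z$ is also the base change, along an embedding $\mathbb F_q(\!(t)\!)\subset C^\flat$, of the curve attached to $S$ and the local field $\mathbb F_q(\!(t)\!)$. By \cite[Prop.~II.2.5]{FS}, $R\Gamma(Z,\mathcal O)=C^0(|S|,C^\flat)$. The Artin--Schreier sequence finishes the proof.
\end{proof}

The top cohomology of $R\Gamma(F,A(1))$ is $H^2(F,A(1))=A$. Truncation therefore gives a map
\[
\textstyle\int\colon R\Gamma(X_S^{\mathrm{alg}},A(1))\to R\Gamma(X_S,A(1))\to R\Gamma(S,A)[-2],
\]
functorial in $S$.

\begin{definition}
The $A$-gerbe $\cG$ on $\Bun_G$ is given by $\cG(\cE)=\int\cE^*\fc$.
\end{definition}

Let $b\in B(G)$. The bundle $\cE_b$ and its automorphisms in $G_b(F)$ come from an isocrystal. Families of isocrystals over a profinite set $P$ are bundles on $[\Spec C^0(P,\breve F)/\varphi^{\Z}]$, and the cohomology of this stack with coefficients in $A(1)$ is $C^0(P,\Z)\otimes R\Gamma(F,A(1))$. So the same truncation defines a gerbe on families of $G$-isocrystals over profinite sets, and $\cG$ pulls back to it. It follows that the pullback of $\cG$ to $[*/G_b(F)]$ has the form $[*/\wt G_b]$ for a topological central extension $\wt G_b$ of $G_b(F)$ by $A$. For $b=1$ this is the construction of the covering group in \cite{Del}, \cite{Zha}.

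Recall the chart $\mathcal M_b\to\Bun_G$ of \cite[\S V.3]{FS}. It parametrizes filtered $G$-bundles whose associated graded bundle is locally $\cE_b$, with the filtration opposite to the Harder--Narasimhan filtration. Passing to the graded bundle gives maps from $\mathcal M_b$ and from the stratum $\Bun_G^b$ to $[*/G_b(F)]$.

\begin{lemma}\label{filtered}
On $\mathcal M_b$ and on $\Bun_G^b$, the gerbe $\cG$ is the pullback of $[*/\wt G_b]$.
\end{lemma}

\begin{proof}
Consider the $F$-stacks of filtered and of graded fibre functors on $\operatorname{Rep}G$ of a given type. Over $\overline F$, the map $\mathrm{gr}$ between them is $BP\to BM$, for a parabolic subgroup $P$ with Levi quotient $M$. Since $F$ has characteristic zero, $\mathrm{gr}^*$ is an isomorphism on cohomology with coefficients in $A(1)$. Its inverse is pullback along the tautological section. Hence $\cE^*\fc\cong(\mathrm{gr}\,\cE)^*\fc$, functorially in the filtered bundle $\cE$. Now apply $\int$.
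\end{proof}

\subsection{Gerbes on Hecke Stacks}\label{sec:local}

We now work over $\Spd C$, so that each curve $X_S$ has a divisor $\infty=\Spec R^\sharp$, where $S=\operatorname{Spa}(R,R^+)$. Put $O=B^+_{\mathrm{dR}}(C)$, with uniformizer $\xi$, and $B^+(S)=B^+_{\mathrm{dR}}(R^\sharp)$. For a scheme or algebraic stack $\fX$ over $O$, let $L^+\fX$ be the stackification of $S\mapsto\fX(B^+(S))$. Reduction modulo $\xi$ maps it to the analytification of the special fibre $\fX_C$.

Cohomology with supports is unchanged by completion \cite[\S6]{BhM}. So $\int$ induces a map
\[
\textstyle\int_\infty\colon R\Gamma_\infty(\Spec B^+(S),A(1))\cong R\Gamma_\infty(X_S^{\mathrm{alg}},A(1))\to R\Gamma(S,A)[-2].
\]
Suppose that two $G$-torsors $\cE_1,\cE_2$ on $\Spec B^+(S)$ are identified away from $\infty$. Then $\cE_1^*\fc-\cE_2^*\fc$ is a section with support in $\infty$, and we put
\[
\textstyle\cG^{\loc}(\cE_1,\cE_2)=\int_\infty(\cE_1^*\fc-\cE_2^*\fc).
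\]
This gerbe is additive under composition of modifications. For a modification of bundles on $X_S$ it is canonically $\cG(\cE_1)-\cG(\cE_2)$.

\begin{lemma}\label{algebraic}
There is a constant $u\in\Z/n$ with the following property. Let $\fX$ be a smooth algebraic stack over $O$, carrying two $G$-torsors $\cE_1,\cE_2$ that are identified on the generic fibre. Let $\bar c$ be the $A$-gerbe on $\fX_C$ that corresponds to $\cE_1^*\fc-\cE_2^*\fc$ under the purity isomorphism
\[
R\Gamma(\fX_C,A)[2]\cong R\Gamma_{\fX_C}(\fX,A(1))[4].
\]
Then the gerbe $\cG^{\loc}$ on $L^+\fX$ is the pullback of $u\bar c$.
\end{lemma}

\begin{proof}
The purity isomorphism is cup product with the class of the divisor $\xi=0$, so it commutes with pullback to $\Spec B^+(S)$. Consider the composite
\[
R\Gamma(\Spec R^\sharp,A)\to R\Gamma_\infty(\Spec B^+(S),A(1))[2]\xrightarrow{\ \int_\infty\ }R\Gamma(S,A).
\]
It is functorial in $S$, and its source sheafifies to the constant sheaf $A$. Hence it is the comparison map followed by an endomorphism of the constant sheaf $A$ on $\Spd C$. This endomorphism is multiplication by some $u\in\Z/n$.
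\end{proof}

We will not need the value of $u$. Fix a Borel pair $T_0\subset B_0$ in the split group $G_O$. Let $I$ be the corresponding Iwahori group scheme, and let $\wt W=Y\rtimes W$. Let $\pi\colon\Bun_I\to\Bun_G$ be the flag bundle that parametrizes reductions to $I$ at $\infty$.

For dominant $\lambda$, let $\Hck_\lambda$ be the stack of modifications $(\cE_1,\cE_2)$ in which $\cE_1$ has position exactly $\xi^\lambda$ relative to $\cE_2$. For $w\in\wt W$, define $\Hck_w$ over $\Bun_I\times\Bun_I$ in the same way. The projections are $h_1$ and $h_2$, and the fibres of $h_2$ are Schubert cells. Completion at $\infty$ maps these stacks to $L^+B\cH_\lambda$ and $L^+B\cH_w$. Here $\cH_\lambda$ and $\cH_w$ are the smooth Bruhat--Tits group schemes whose groups of $O$-points are $G(O)\cap\xi^\lambda G(O)\xi^{-\lambda}$ and $I(O)\cap wI(O)w^{-1}$. Their special fibres are connected with maximal torus $T_{0,C}$, and that of $\cH_w$ is solvable.

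\begin{lemma}\label{cell}
\begin{enumerate}
\item Let $\cH$ be a smooth affine group scheme over $O$ with connected special fibre. Any two trivializations of an $A$-gerbe on $L^+B\cH$ are isomorphic.
\item If $\lambda\in Y^\sharp$, then $\cG^{\loc}$ is trivial on $L^+B\cH_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two trivializations differ by a homomorphism $L^+\cH\to A$. The group $L^+\cH$ is connected, being a limit of iterated extensions of $\cH_C$ by vector groups. This proves (1).

For (2), apply Lemma \ref{algebraic} to $B\cH_\lambda$. The restriction $H^2(B\cH_{\lambda,C},A)\to H^2(BT_{0,C},A)$ is injective, so we may compute the class of $\bar c$ on $BT_0$. There we can write $\fc=\sum_i a_i\,c_1(x_i)c_1(y_i)$, with $x_i,y_i\in X^*(T_0)$ and $a_i\in A(-1)$. The modification changes $c_1(x)$ by $\pm\langle x,\lambda\rangle$ times the class of $\xi=0$, and that class has square zero. Hence the class of $\bar c$ is
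\[
\pm\sum_i a_i\big(\langle x_i,\lambda\rangle y_i+\langle y_i,\lambda\rangle x_i\big)=\pm B_Q(\lambda,-)=0.\qedhere
\]
\end{proof}

For $\lambda\in Y^\sharp$ we thus have an isomorphism
\begin{equation}\label{sph}
h_1^*\cG\cong h_2^*\cG\quad\text{on }\Hck_\lambda,
\end{equation}
canonical up to isomorphism.

At Iwahori level every $w$ is allowed, at the cost of changing the gerbe. Put $\mathbb X=H^2(BT_{0,C},A)$. For $\chi\in\mathbb X$, let $\cK_\chi$ be the corresponding gerbe, pulled back along $L^+BI\to BT_{0,C}$. Define a gerbe on $\Bun_I$ by
\[
\cG_\chi=\pi^*\cG+\cK_\chi.
\]
For $\nu\in Y$, let $w_\nu$ be the shortest element of the coset $\xi^\nu W\subset\wt W$.

\begin{lemma}\label{iwahori}
For $w\in\wt W$ and $\chi\in\mathbb X$ there is a unique $w\cdot\chi\in\mathbb X$ such that $\cG^{\loc}+h_1^*\cK_\chi-h_2^*\cK_{w\cdot\chi}$ is trivial on $L^+B\cH_w$. The resulting isomorphisms
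\begin{equation}\label{iw}
h_1^*\cG_\chi\cong h_2^*\cG_{w\cdot\chi}\quad\text{on }\Hck_w
\end{equation}
are compatible with products $ww'$ in which the lengths add. If $\lambda\in Y^\sharp$ and $\nu\in W\lambda$, then $w_\nu\cdot0=0$, and \eqref{iw} for $(w_\nu,0)$ is the pullback of \eqref{sph}.
\end{lemma}

\begin{proof}
Both $h_1^*$ and $h_2^*$ identify $\mathbb X$ with $H^2(B\cH_{w,C},A)$. So existence follows from Lemma \ref{algebraic}. For uniqueness, suppose that $\cK_\chi$ is trivial on $L^+BT_0$. Then the Kummer cover of $T_{0,C}$ defined by $\chi$ splits over $L^+T_0$. The fibres of $L^+T_0\to T_{0,C}$ are connected, so $\chi=0$.

If the lengths of $w$ and $w'$ add, then the correspondence for $ww'$ is the composite of those for $w$ and $w'$, both locally and globally. The remaining assertions now follow from the additivity of $\cG^{\loc}$ and from Lemma \ref{cell}.
\end{proof}

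\subsection{Stable Conjugacy}\label{sec:stconj}

Let $b$ be basic, let $\cE=\cE_b$, and let $T\subset G_b$ be an elliptic maximal torus. We identify $X_*(T_C)$ with $Y$. This identification is canonical up to $W$, and the sublattice $Y^\sharp$ is stable under the resulting action of $\Gamma$.

The torus $T$ acts on $\cE$, so any $T$-bundle $\cL$ gives a twist $\cL\cdot\cE$ on which $T$ still acts. Since $T$ is elliptic, the Newton point of this twist is central, so the twist is basic. For $\nu\in Y$, let $\cL_\nu$ be the modification of the trivial $T$-bundle by $\nu(\xi)$, and put $\cE[\nu]=\cL_\nu\cdot\cE$.

\begin{definition}
Let $\nu\in Y^\sharp$, with dominant conjugate $\lambda$. The modification $(\cE[\nu],\cE)$ defines a map $[\Spd C/T(F)]\to\Hck_\lambda$. Pulling back \eqref{sph} gives an isomorphism $\iota_\nu$ from the cover of $T(F)$ attached to $\cE$ to the cover of $T(F)$ attached to $\cE[\nu]$. It is the identity on $A$ and on $T(F)$.
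\end{definition}

By Lemma \ref{cell}(1), we may compute $\iota_\nu$ from any trivialization of $\cG^{\loc}$ on $L^+BT$. In particular $\iota_{\nu'}\iota_\nu=\iota_{\nu+\nu'}$. The next lemma describes $\iota_\nu$ without reference to the point $\infty$. Let $T^\sharp\to T$ be the isogeny of $F$-tori with $X_*(T^\sharp)=Y^\sharp$.

\begin{lemma}\label{coinv}
The isomorphism class of the pair $(\cE[\nu],\iota_\nu\tilde g)$ depends only on $\tilde g$ and on the image of $\nu$ in $(Y^\sharp)_\Gamma=B(T^\sharp)$.
\end{lemma}

\begin{proof}
Write $\fc(\cE')$ for $\cE'^*\fc$. Let $\cL$ be a $T^\sharp$-torsor and $\mathcal T$ a $T$-torsor on a scheme over $X^{\mathrm{alg}}_{C^\flat}$. The expression
\[
\fc(\cL\cdot\mathcal T\cdot\cE)-\fc(\mathcal T\cdot\cE)-\fc(\cL\cdot\cE)+\fc(\cE)
\]
defines a section of $A(1)[4]$ on $BT^\sharp\times BT\times X^{\mathrm{alg}}_{C^\flat}$, compatibly trivialized along both axes. The geometric cohomology of $BT^\sharp\times BT$ relative to the axes vanishes below degree $4$. In degree $4$ it is $\Hom(Y^\sharp\otimes Y,A(-1))$. So the space of such sections is a discrete set of bilinear forms. Our section is the restriction of $B_Q$, which is zero. We get a functorial isomorphism
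\[
\fc(\cL\cdot\mathcal T\cdot\cE)-\fc(\mathcal T\cdot\cE)\cong\fc(\cL\cdot\cE)-\fc(\cE),
\]
which is the tautological one wherever $\cL$ is trivialized.

The right side does not involve $\mathcal T$. Applying $\int$, we obtain an isomorphism $\iota_{\cL}$ between the covers of $T(F)$ attached to $\cE$ and to $\cL\cdot\cE$, functorial in $\cL$. Now let $\cL$ be the modification of the trivial $T^\sharp$-bundle by $\nu(\xi)$. It is trivialized away from $\infty$, so the displayed isomorphism is one of sections with support. It identifies $\cG^{\loc}$ on $L^+BT$ with a gerbe pulled back from $\Spd C$. Hence $\iota_\cL=\iota_\nu$. Finally, the isomorphism class of $\cL$ depends only on the image of $\nu$ in $(Y^\sharp)_\Gamma$.
\end{proof}

\section{Cohomology of Metaplectic Shtuka Spaces}

In this section we define the cohomology groups and prove Theorem \ref{main}. Fix $\ell\nmid pn|W|$. Let $E$ be a finite extension of $\Q_\ell$ with uniformizer $\varpi$, and let $\varepsilon\colon A\to\mathcal O_E^\times$ be a character. Sheaves have coefficients in $\Lambda=\mathcal O_E/\varpi^m$, and all functors are derived. For an $A$-gerbe $\mathcal Z$, we write $D_\varepsilon(\mathcal Z)$ for the direct factor of $D_{\text{\'et}}(\mathcal Z,\Lambda)$ on which $A$ acts by $\varepsilon$. A complex of smooth representations is \emph{admissible} if its invariants under every open pro-$p$ subgroup are perfect. The abbreviation ULA means universally locally acyclic, over the base point unless we say otherwise.

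\subsection{Twisted Sheaves on $\Bun_G$}\label{sec:twisted}

By Lemma \ref{filtered} and the proof of \cite[Prop.~V.2.2]{FS}, sheaves on the stratum of $\cG$ over $\Bun_G^b$ are the same as complexes of smooth representations of $\wt G_b$. We write $i_b$ for the inclusion of this stratum. As in \cite[Cor.~V.2.3]{FS}, it follows that base change from $\Spd k$ to $\Spd C$ does not change $D_\varepsilon(\cG)$.

The next proposition adapts \cite[Thms.~V.4.1 and V.7.1]{FS}.

\begin{proposition}\label{finite}
\begin{enumerate}
\item If $i_b^*\cF$ is admissible for every $b$, then $\cF\in D_\varepsilon(\cG)$ is ULA.
\item Let $K\subset\wt G_b$ be an open pro-$p$ subgroup with $K\cap A=1$. Then $i_{b!}\cInd_K^{\wt G_b}\Lambda$ is compact. The restriction of a compact object to a basic stratum is compact.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over $*$. Let $N_b$ be the fibre of $\mathcal M_b\to[*/G_b(F)]$. By Lemma \ref{filtered}, every $K$ as in (2) gives a cohomologically smooth map $f\colon N=[N_b/K]\to\cG$. Such subgroups $K$ form a basis of neighbourhoods of $1$. By \cite[Prop.~V.4.2]{FS}, the global sections of any complex on $N_b$ are its stalk at the origin. So $R\Gamma(N,\cF)=(i_b^*\cF)^K$. The same holds on a product $N\times N'$ of two such charts, since this is a chart for $G\times G$.

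(1) By \cite[Prop.~IV.2.32]{FS}, we must show that
\[
p_1^*\sHom(\cF,\Lambda)\otimes p_2^*\cF\to\sHom(p_1^*\cF,p_2^*\cF)
\]
is an isomorphism on $\cG\times\cG$. It suffices to check this on sections over each $N\times N'$. Let $\mathsf H\in D(\Lambda)$ be the image of $\cF|_N$ under the left adjoint of pullback along $N\to*$, and put $\mathsf P=R\Gamma(N',\cF)$. The map on sections is $\RHom(\mathsf H,\Lambda)\otimes\mathsf P\to\RHom(\mathsf H,\mathsf P)$. It is an isomorphism because $\mathsf P$ is perfect.

(2) Let $f_\natural$ be the left adjoint of $f^*$, and put $P_{b,K}=f_\natural\Lambda$. This object corepresents $\cF\mapsto(i_b^*\cF)^K$. So the $P_{b,K}$ are compact generators, and $i_b^*P_{b,K}=\cInd_K^{\wt G_b}\Lambda$. Moreover $P_{b,K}$ is supported on the finite open set of generalizations of $b$.

Let $j$ be the inclusion of the open set of proper generalizations of $b$. Its preimage in $N_b$ is the complement of the origin, a spatial diamond of finite cohomological dimension \cite[\S V.3]{FS}. Cohomology on this diamond commutes with direct sums, so $j^*P_{b,K}$ is compact. The triangle
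\[
j_!j^*P_{b,K}\to P_{b,K}\to i_{b!}\cInd_K^{\wt G_b}\Lambda
\]
gives the first assertion. Also, $j^*P_{b,K}$ lies in the thick subcategory generated by the $P_{b_1,K_1}$ with $b_1$ a proper generalization of $b$. The second assertion follows by induction on the number of generalizations.
\end{proof}

Let $\lambda\in Y^\sharp$ be dominant. The isomorphism \eqref{sph} lifts $\Hck_\lambda$ to a correspondence from $\cG$ to itself, and we define
\[
T_\lambda=h_{2!}h_1^*\colon D_\varepsilon(\cG)\to D_\varepsilon(\cG).
\]
Let $b'$ be basic. The fibre of the lifted correspondence over points above $\cE_b$ and $\cE_{b'}$ is an $A$-torsor $\wt\Sht$ over the infinite level shtuka space of type $\lambda$. It has commuting actions of $\wt G_b$ and $\wt G_{b'}$.

We call a representation $\rho$ of $\wt G_b$ of finite length over $E$ \emph{integral} if it is spanned by a finitely generated $\mathcal O_E[\wt G_b]$-submodule $\rho^\circ$ whose invariants under open subgroups are finite over $\mathcal O_E$. Any two such lattices are commensurable.

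\begin{definition}
For $\rho$ integral and genuine, put
\[
\Pi_m=i_{b'}^*T_\lambda i_{b!}(\rho^\circ/\varpi^m),\qquad
H_c^i(b,b',\lambda)[\rho]=\varinjlim_K\Big(\varprojlim_m H^i(\Pi_m^K)\Big)[1/\ell].
\]
Here $K$ runs over the open pro-$p$ subgroups of $\wt G_{b'}$.
\end{definition}

By base change, $\Pi_m$ is the compactly supported cohomology of the Newton stratum of $b$ in the Schubert cell $\Gr_\lambda$ of modifications of $\cE_{b'}$, with coefficients in the sheaf attached to $\rho^\circ/\varpi^m$. For basic $b$, this stratum is $\wt\Sht/\wt G_b$.

\subsection{Characteristic Classes}

We recall the formalism of \cite[\S4]{HKW}, over $\Spd C$. It applies to decent v-stacks that are fine over the base. This class contains $\Bun_G$ and the quotient stacks used below, and it is stable under passing to flag bundles and to finite gerbes.

Write $\In(Z)$ for the inertia stack of $Z$ and $\omega$ for dualizing complexes. A ULA complex $\cF$ on $Z$ has a characteristic class $\cc(\cF)\in H^0(\In(Z),\omega)$, with the following properties.

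\begin{enumerate}
\item[(C1)] It commutes with restriction to open substacks. If $f$ is proper, then $f_*\cF$ is ULA and $\cc(f_*\cF)=\In(f)_*\cc(\cF)$ \cite[\S4.3]{HKW}.

\item[(C2)] Let $J$ be a locally pro-$p$ group. The ULA complexes on $[\Spd C/J]$ are the admissible ones, and $\cc$ is the trace distribution \cite[\S4.4]{HKW}.

\item[(C3)] Let $H$ be a connected linear algebraic group over $C$. The dualizing complex of $\In(BH)$ is canonically trivial. Suppose that $Z_1,Z_2$ map to $BH$ and that $\cF_i$ is ULA on $Z_i$. Then $\cF_1\boxtimes\cF_2$ is ULA on $Z_1\times_{BH}Z_2$. Its class is the external product of $\cc(\cF_1)$ and $\cc(\cF_2)$ over $\In(BH)$ \cite[\S4.5]{HKW}.

\item[(C4)] Let $H$ act on a rigid space $V$, and let $\cF$ be ULA on $[V/H]$. Consider the space of pairs $(h,v)$ with $hv=v$. Where it is \'etale over $H$, the class $\cc(\cF)$ is a locally constant function. Its value is the Lefschetz--Verdier local term of $h$ on $\cF$ at $v$ \cite[\S4.6]{HKW}.
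\end{enumerate}

The product in (C3) is local on the inertia stacks. So it vanishes over any open substack of $\In(Z_2)$ on which $\cc(\cF_2)$ vanishes. Over an open substack of $\In(Z_2)$ that is \'etale over $\In(BH)$, it is the pullback of $\cc(\cF_1)$ multiplied by the function $\cc(\cF_2)$. Here and below we count gerbes banded by finite groups of order prime to $\ell$ among the \'etale maps.

\begin{lemma}\label{pullback}
Let $H'\to H$ be a homomorphism of connected linear algebraic groups over $C$. Let $Z$ map to $BH$, let $f\colon Z\times_{BH}BH'\to Z$ be the projection, and let $\cF$ be ULA on $Z$. Then $f^*\cF$ is ULA. Over any open substack of $\In(BH')$ that is \'etale over $\In(BH)$, we have
\[
\cc(f^*\cF)=c\cdot\In(f)^*\cc(\cF)
\]
for a locally constant unit $c$. If $H$ is reductive with Weyl group of order prime to $\ell$ and $H'$ is a Borel subgroup, then $c=1$ on the regular semisimple locus.
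\end{lemma}

\begin{proof}
Apply (C3) to the constant sheaf on $Z_2=BH'$. By (C4) for the action of $H'$ on a point, its class generates the dualizing complex of $\In(BH')$. So $c$ is a unit.

In the Borel case, $c$ is the local term of the constant sheaf on the flag variety. It is constant, because the variety of regular semisimple elements with a fixed flag is connected. The number of fixed flags and the Euler characteristic of the flag variety both equal the order of the Weyl group. The Lefschetz--Verdier formula now gives $c=1$.
\end{proof}

We need one more local term.

\begin{lemma}\label{kummer}
Assume that $\ell$ is odd. Let a torus $H$ over $C$ act on $\mathbb A^1$ through a nontrivial character $a$, and let $j\colon\mathbb G_m\to\mathbb A^1$ be the inclusion. Let $\mathcal N$ be the rank one local system attached by $\varepsilon$ to an algebraic $H$-equivariant $A$-torsor on $\mathbb G_m$. If $a(h)\neq1$, then the local term of $h$ on $j_!\mathcal N$ at $0$ vanishes.
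\end{lemma}

\begin{proof}
Since $H\smallsetminus\ker a$ is connected, (C4) shows that the local term is a constant $c_0$. An element $\zeta\in\ker a$ acts trivially on $\mathbb A^1$, and it acts on $j_!\mathcal N$ by a scalar $\psi(\zeta)\in\varepsilon(A)$. Comparing $h$ with $h\zeta$ gives $c_0=\psi(\zeta)c_0$. If $\psi(\zeta)\ne1$ for some $\zeta$, then $1-\psi(\zeta)$ is a unit because $\ell\nmid n$, and so $c_0=0$.

If $\psi=1$, then $\mathcal N$ is equivariantly trivial, because $\mathbb G_m=H/\ker a$. Extend it by zero to $\mathbb P^1$. The map $z\mapsto z^{-1}$ identifies the local term of $h$ at $\infty$ with that of $h^{-1}$ at $0$. Hence $2c_0=\chi_c(\mathbb G_m)=0$.
\end{proof}

\subsection{Hecke Operators at Iwahori Level}

By \eqref{iw}, every $w\in\wt W$ gives a functor
\[
R_w=h_{2!}h_1^*\colon D_\varepsilon(\cG_\chi)\to D_\varepsilon(\cG_{w\cdot\chi}).
\]
We have $R_{ww'}=R_wR_{w'}$ when the lengths add.

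Let $U\subset\In(\Bun_I)$ be the open substack on which the bundle is basic and the automorphism $g$ is elliptic. Let $U_\chi$ be its preimage in $\In(\cG_\chi)$. Consider a point of $U$, and let $T$ be the centralizer of $g$. The flag at $\infty$ is one of the $|W|$ flags fixed by $T$. So we can trivialize the $I$-torsor at $\infty$ in such a way that $T_O$ becomes $T_0$.

The point $w$ of the affine flag variety then defines a $T$-equivariant modification. If $w\in\xi^\nu W$, its underlying $G$-bundle is $\cE[\nu]$, so it is again a point of $U$. This defines an automorphism of $U$. By \eqref{iw} it lifts to an isomorphism
\[
\tau_w\colon U_{w\cdot\chi}\to U_\chi.
\]

\begin{proposition}\label{radon}
The functor $R_w$ preserves ULA objects and compact objects. If $\cF\in D_\varepsilon(\cG_\chi)$ is ULA, then
\[
\cc(R_w\cF)|_{U_{w\cdot\chi}}=\tau_w^*\big(\cc(\cF)|_{U_\chi}\big).
\]
\end{proposition}

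\begin{proof}
If $w$ has length zero, then $\Hck_w$ is the graph of an automorphism and the claim is clear. By Lemma \ref{iwahori}, we may therefore assume that $w=s$ is an affine simple reflection. In particular $|W|$ is even and $\ell$ is odd. Put $\chi'=s\cdot\chi$.

\emph{Step 1: the kernel.} Let $\cP$ be the parahoric group scheme attached to $s$. Let $L$ be the reductive quotient of $\cP_C$, and let $B_L\subset L$ be the image of $I_C$. Let $\overline Z$ be the stack of modifications in $\Bun_I$ that extend to isomorphisms of $\cP$-torsors at $\infty$. Its projections $\bar h_1,\bar h_2$ to $\Bun_I$ are $\mathbb P^1$-bundles, and $j\colon\Hck_s\to\overline Z$ is the complement of the diagonal. With $\mathfrak Y=[B_L\backslash L/B_L]$, the projection $\bar h_1$ identifies
\[
\overline Z=\Bun_I\times_{BB_L}\mathfrak Y.
\]

Completion at $\infty$ maps $\overline Z$ to $L^+\fX$, where $\fX=[I\backslash\cP/I]$ is smooth over $O$. The map $\fX_C\to\mathfrak Y$ is an isomorphism on cohomology, because $\cP_C\to L$ and $I_C\to B_L$ are surjective with unipotent kernels. By Lemma \ref{algebraic}, the gerbe $\bar h_2^*\cG_{\chi'}-\bar h_1^*\cG_\chi$ is therefore the pullback of an \emph{algebraic} gerbe $\mathcal D$ on $\mathfrak Y$. Fix an isomorphism $A\cong\mu_n(C)$. Since $H^2(\mathfrak Y,\mu_n)=\operatorname{Pic}(\mathfrak Y)/n$, the gerbe $\mathcal D$ parametrizes $n$-th roots of a line bundle.

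By the construction of $\chi'$, the gerbe $\mathcal D$ has an algebraic trivialization over the open point of $\mathfrak Y$. By Lemma \ref{cell}(1), this trivialization induces \eqref{iw}. It also defines a local system of rank one, whose extension by zero we call $\mathcal S\in D_\varepsilon(\mathcal D)$. Smooth locally, $\mathcal S$ is a Kummer sheaf on $\mathbb G_m$ extended by zero to $\mathbb A^1$. Such a sheaf is a summand of the pushforward, along $z\mapsto z^n$, of the extension by zero of $\Lambda$. So $\mathcal S$ is ULA, both absolutely and over either copy of $BB_L$.

Let $\cF'=j_!h_1^*\cF$, regarded as a sheaf on $\bar h_2^*\cG_{\chi'}$. Then $R_s\cF=\bar h_{2*}\cF'$. Addition of gerbes gives a map
\[
\sigma\colon\cG_\chi\times_{BB_L}\mathcal D\to\bar h_2^*\cG_{\chi'},\qquad\text{with}\quad\sigma^*\cF'=\cF\boxtimes\mathcal S.
\]
This map is a base change of $\mathcal D\to\mathfrak Y$, and hence of the $n$-th power map $B\mathbb G_m\to B\mathbb G_m$.

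\emph{Step 2: finiteness.} If $\cF$ is ULA, then so is $\sigma^*\cF'$ by (C3). The map $\sigma$ has sections smooth locally, so $\cF'$ is ULA. By (C1), $R_s\cF$ is ULA.

The right adjoint of $R_s$ is $\bar h_{1*}\sHom(\mathcal S,\bar h_2^!(-))$. Since $\mathcal S$ is ULA for $\bar h_2$, this functor is $\bar h_{1*}(\mathbb D\mathcal S\otimes\bar h_2^*(-))$, where $\mathbb D$ is relative duality \cite[Prop.~IV.2.19]{FS}. It commutes with direct sums, so $R_s$ preserves compact objects.

\emph{Step 3: the boundary does not contribute.} We claim that $\cc(\mathcal S)$ vanishes on the regular semisimple part of $\In(\mathcal D)$ over the closed point of $\mathfrak Y$. This part is open in $\In(\mathcal D)$, because the two fixed points of a regular semisimple element on $\mathbb P^1$ are distinct.

Let $H=T_{0,C}$, mapping to $B_L$ by $t\mapsto t^n$. Over the regular semisimple locus, $\In(BH)\to\In(BB_L)$ is an $H[n]$-gerbe over an $H[n]$-torsor. Pullback along it is injective on cohomology, because $\ell\nmid n$. By Lemma \ref{pullback}, we may check the claim after base change to $BH$.

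This base change turns $\mathfrak Y$ into $[\mathbb P^1/H]$, and the closed point into $0\in\mathbb A^1$. On $[\mathbb A^1/T_{0,C}]$ every line bundle comes from a character, so it acquires an $n$-th root on $[\mathbb A^1/H]$. There the gerbe becomes $[\mathbb A^1/H]\times BA$, and $\mathcal S$ becomes $j_!\mathcal N\boxtimes\varepsilon$, with $\mathcal N$ as in Lemma \ref{kummer}. That lemma and (C3) prove the claim.

\emph{Step 4: conclusion.} At a point of $U$, the image of $g$ in $L$ is regular semisimple. Its two fixed points in the fibre of $\bar h_2$ are the diagonal and the point $s$. So the preimage of $U_{\chi'}$ in $\In(\bar h_2^*\cG_{\chi'})$ is a disjoint union $U^0\sqcup U^1$ of two copies of $U_{\chi'}$. The first lies over the diagonal, and the second is the graph of $\tau_s$.

By Step 3 and (C3), $\cc(\sigma^*\cF')$ vanishes over $U^0$. The map $\In(\sigma)$ is a $\mu_n$-gerbe over a $\mu_n$-torsor, so pullback along it is injective. By Lemma \ref{pullback}, $\cc(\cF')$ vanishes on $U^0$.

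The substack $U^1$ lies over $\Hck_s$, where $\cF'$ agrees with $\bar h_1^*\cF$. The map $\bar h_1$ is a base change of $BB_L\to BL$. So (C1) and the Borel case of Lemma \ref{pullback} give $\cc(\cF')|_{U^1}=\tau_s^*\cc(\cF)$. Pushing forward along $\bar h_2$ with (C1) proves the formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For a ULA object $\cF\in D_\varepsilon(\cG)$, let $\Theta_\cF$ be the collection of the characters of its restrictions to the basic strata. These are $\Lambda$-valued generalized functions.

\begin{theorem}\label{torsion}
Let $\lambda\in Y^\sharp$ be dominant. The functor $T_\lambda$ preserves ULA objects and compact objects. If $\cF$ is ULA, then on the elliptic sets
\[
\Theta_{T_\lambda\cF}=\sum_{\nu\in W\lambda}\Theta_\cF\circ\iota_\nu.
\]
\end{theorem}

\begin{proof}
The cell $\Gr_\lambda$ is the union of the Iwahori orbits of the points $\xi^\nu$ for $\nu\in W\lambda$. The cell of $w_\nu$ in the affine flag variety maps isomorphically onto the orbit of $\xi^\nu$. By Lemma \ref{iwahori}, $\pi^*T_\lambda\cF$ therefore has a finite filtration with graded pieces $R_{w_\nu}\pi^*\cF$. Hence $\pi_*\pi^*T_\lambda\cF$ has a finite filtration with graded pieces
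\[
\cF_\nu=\pi_*R_{w_\nu}\pi^*\cF,\qquad\nu\in W\lambda.
\]

The functors $\pi^*$ and $\pi_*$ preserve ULA objects. They also preserve compact objects, since their right adjoints $\pi_*$ and $\pi^!$ commute with direct sums. The map $\Lambda\to\pi_*\Lambda$ splits: integrating against the Euler class of the relative tangent bundle is a retraction up to the unit $|W|$. So $T_\lambda\cF$ is a summand of $\pi_*\pi^*T_\lambda\cF$. The first assertion now follows from Proposition \ref{radon}.

The sheaves $R^i\pi_*\Lambda$ are constant, vanish for odd $i$, and have total rank $|W|$. Since characters are additive in filtrations, we get
\begin{equation}\label{sum}
|W|\,\Theta_{T_\lambda\cF}=\sum_{\nu\in W\lambda}\Theta_{\cF_\nu}.
\end{equation}

It remains to compute $\Theta_{\cF_\nu}$. The stack $U_0$ is a disjoint union of quotients $[\wt T^{\mathrm{sr}}/\wt T]$. Here $T$ is an elliptic maximal torus in some basic $G_b$, the group $\wt T$ is the cover of $T(F)$, and $\wt T^{\mathrm{sr}}$ is its strongly regular part. Sections of $\omega$ on such a quotient are the $\wt T$-invariant generalized functions on $\wt T^{\mathrm{sr}}$. The map from $U_0$ to the elliptic locus of $\In(\cG)$ is finite \'etale of degree $|W|$.

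By Lemma \ref{pullback}, (C2) and the Weyl integration formula, $\cc(\pi^*\cF)$ is the generalized function $|D|\,\Theta_\cF$. Here $D$ is the Weyl discriminant, a function on $T(F)$ which does not depend on the bundle. By Lemma \ref{iwahori} and \S\ref{sec:stconj}, the map $\tau_{w_\nu}$ is induced by the group isomorphism $\iota_\nu$, where the flag is used to regard $\nu$ as a cocharacter of $T$. Proposition \ref{radon} now gives
\[
\cc(R_{w_\nu}\pi^*\cF)|_{U_0}=|D|\,\Theta_\cF\circ\iota_\nu.
\]
Pushforward along $\pi$ sums over the $|W|$ flags fixed by $T$. Hence $\Theta_{\cF_\nu}=\sum_{v\in W}\Theta_\cF\circ\iota_{v\nu}$ on the elliptic sets. Substitute this into \eqref{sum} and divide by $|W|$.
\end{proof}

Apply the theorem to $\cF=i_{b!}(\rho^\circ/\varpi^m)$, which is ULA by Proposition \ref{finite}. The complexes $\Pi_m^K$ are perfect and compatible with reduction in $m$. So their limit is a perfect complex over $\mathcal O_E$, on which traces are the limits of the traces modulo $\varpi^m$. It follows that the representations $H^i=H_c^i(b,b',\lambda)[\rho]$ are admissible. They vanish unless $0\le i\le2\dim\Gr_\lambda$, and their alternating sum satisfies the formula of Theorem \ref{main} as an identity of generalized functions.

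Characters of representations of finite length of a cover are locally constant on the regular set \cite{Li1}. So the next proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
Each $H^i$ has finite length.
\end{proposition}

\begin{proof}
For an open pro-$p$ subgroup $K$ of one of our covers, let $\mathcal C_K$ be the subcategory of the derived category of smooth representations generated by $\cInd_K\Lambda$ under shifts and colimits. Since $\cInd_K\Lambda$ is compact and projective, each object of $\mathcal C_K$ is represented by a complex whose terms are direct sums of copies of it.

We first show that $\rho^\circ/\varpi$ lies in $\mathcal C_K$ for some $K$. An element $y\in G_b(F)$ with a conjugate close enough to $1$ has the $n$-th root $\exp(n^{-1}\log y)$. The $n$-th power of any lift of this root is a lift of $y$ that does not depend on the choice. This section is equivariant under conjugation, and it agrees near $1$ with any local splitting.

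For large $e$, this section therefore splits the cover simultaneously over all the groups $U_x^{(e)}$ that Schneider and Stuhler attach to the facets $x$ of the building \cite[\S\S I.2--I.3]{SS}. The splittings agree on intersections. So the lifted groups satisfy the same product relations as the original ones: $U_xU_y$ is a group for adjacent vertices $x$ and $y$, and $U_z=(U_z\cap U_x)(U_z\cap U_y)$ for $z$ between $x$ and $y$. Their idempotents thus form a consistent system in the sense of \cite{MS}.

For large $e$, the invariants under these groups generate $\rho^\circ/\varpi$. By \cite[Thm.~2.4]{MS}, whose proof works over $\Z[1/p]$, the cellular chain complex of these invariants is then a resolution of $\rho^\circ/\varpi$. Its terms are compactly induced from representations of facet stabilizers that are trivial on $U_x^{(e)}$. There are finitely many orbits of facets, so all the terms lie in a single $\mathcal C_K$.

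The functor $i_{b'}^*T_\lambda i_{b!}$ commutes with colimits. By Proposition \ref{finite} and Theorem \ref{torsion}, it takes the genuine part of $\cInd_K\Lambda$ to a compact object. Hence $\Pi_1\in\mathcal C_{K'}$ for some $K'\subset\wt G_{b'}$. Each $\Pi_m$ is an iterated extension of copies of $\Pi_1$. So $\Pi_m\in\mathcal C_{K'}$ for every $m$, with the same $K'$.

We now use the Bernstein decomposition, which holds for finite central extensions \cite{Ber}. Only finitely many components of $\wt G_{b'}$ contain a representation with nonzero $K'$-invariants. Let $z$ be the central idempotent of the union of all the other components, so that $z$ kills $\cInd_{K'}E$. Let $K''$ be any open pro-$p$ subgroup, with idempotent $e_{K''}$. Some multiple $h=\ell^az\,e_{K''}$ lies in the Hecke algebra over $\mathcal O_E$. It kills $\cInd_{K'}\mathcal O_E$, hence every $H^i(\Pi_m)$, and hence $H^i$. Therefore $zH^i=0$. An admissible representation supported on finitely many components has finite length.
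\end{proof}

\section{Stability and Transfer of Genuine Characters (proof of Theorems \ref{endo} and \ref{JL})}\label{sec:stab}

In this section representations are complex, and $\varepsilon$ is a complex character of $A$. Put $R=\bigoplus_bR_b$, where $b$ runs over the basic classes. An element $f=\sum a_\nu e^\nu$ of $\C[Y^\sharp]^W$ acts on class functions on the union of the elliptic sets by
\[
(f\Theta)(\tilde g)=\sum_\nu a_\nu\Theta(\iota_\nu\tilde g).
\]
This is an action of the algebra $\C[Y^\sharp]^W$, because $\iota_{\nu'}\iota_\nu=\iota_{\nu+\nu'}$.

\begin{proposition}\label{action}
The ring $\Z[Y^\sharp]^W$ preserves $R$.
\end{proposition}

\begin{proof}
The orbit sums span $\Z[Y^\sharp]^W$, and the maps $\iota_\nu$ do not depend on $\ell$. By Theorem \ref{main}, it suffices to show that a given irreducible genuine representation $\rho$ becomes integral under some isomorphism $\C\cong\overline\Q_\ell$ with $\ell\nmid pn|W|$.

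Embed $\rho$ in the unnormalized parabolic induction of an irreducible supercuspidal representation $\rho_0$ of a Levi subgroup $\wt M$. Let $Z_0$ be a discrete cocompact free abelian subgroup of the centre of $\wt M$. It acts on $\rho_0$ by a character $\eta$. For all but finitely many $\ell$, we can choose the isomorphism so that the values of $\eta$ on a finite set of generators are units. We may then assume that everything is defined over a finite extension $E$ of $\Q_\ell$.

Matrix coefficients embed $\rho_0$ in $\cInd_{Z_0}^{\wt M}\eta$. The $\mathcal O_E$-valued functions cut out an invariant submodule of $\rho_0$ which spans it and contains no line. Inducing and intersecting with $\rho$ gives a submodule of $\rho$ with the same properties. Its invariants under open subgroups are finite over $\mathcal O_E$, because $\rho$ is admissible. The submodule generated by any one of its nonzero vectors is a lattice of the required kind.
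\end{proof}

\begin{proof}[Proof of Theorem \ref{endo}]
A cocharacter in the coroot lattice does not change the Kottwitz invariant. So $\cE_b[\nu]\cong\cE_b$ for $\nu\in Y_0^\sharp$, and $\Z[Y_0^\sharp]^W$ preserves $R_b$.

Let $N$ be the order of the automorphism group of the root system. For an elliptic torus, $\Gamma$ acts on the coroot lattice through a subgroup $\Gamma'$ of this group, with no nonzero invariants. For $\nu\in Y_0^\sharp$ we therefore have $\sum_{\gamma\in\Gamma'}\gamma\nu=0$, so $N\nu$ vanishes in $(Y^\sharp)_\Gamma$. By Lemma \ref{coinv}, the function $\nu\mapsto\Theta(\iota_\nu\tilde g)$ on $Y_0^\sharp$ factors through the finite group $\Delta=Y_0^\sharp/NY_0^\sharp$.

Hence $\C[Y_0^\sharp]^W$ acts through its quotient $\C[\Delta]^W$. The primitive idempotents of this quotient are indexed by the $W$-orbits $\kappa$ of characters of $\Delta$. The idempotent of $\kappa$ projects onto the $\kappa$-stable functions. It preserves $R_b\otimes\C$ by Proposition \ref{action}, and this gives the decomposition.

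Finally, let $\nu$ run over representatives of $\Delta$ in $Y_0^\sharp$. The element $\sum_\nu\sum_{v\in W}e^{v\nu}$ of $\Z[Y_0^\sharp]^W$ acts as $|W||\Delta|$ times the stable projector. So we may take $M=|W||\Delta|$. This depends only on the root system, since $Y_0^\sharp$ has finite index in the coroot lattice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{JL}]
Let $\Theta\in R_b$ be stable. For $v\in W$ we have $v\nu-\nu\in Y_0^\sharp$, so $\Theta\circ\iota_{v\nu}=\Theta\circ\iota_\nu$. Hence the orbit sum of $\nu$ takes $\Theta$ to $|W\nu|\cdot\Theta\circ\iota_\nu$. This function lies in $R_{b'}$ by Proposition \ref{action}. It is stable, because the maps $\iota$ commute. The same argument for $-\nu$ provides the inverse.
\end{proof}

\begin{remark}
Here is the relation with the usual form of the Kottwitz conjecture. Let $s$ be a semisimple element of the metaplectic dual group. Its conjugacy class is a $W$-orbit of characters of $Y^\sharp$. Suppose that $\Theta$ is a family of virtual characters of the basic $\wt G_b$, such that each function $\nu\mapsto\Theta(\iota_\nu\tilde g)$ is a combination of the characters in this orbit. By Theorem \ref{main}, the operator $\sum_\lambda\dim V[\lambda]\cdot\Mant_\lambda$ then acts on the elliptic part of $\Theta$ by the scalar $\operatorname{tr}(s\mid V)$. For linear groups, the endoscopic character identities supply such families, and Fourier inversion in $s$ gives Kottwitz's multiplicities.
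\end{remark}

\appendix

\section{Examples}\label{sec:ex}

\begin{example}
Let $G=\mathrm{SL}_2$, with the $n$-fold cover for which $Q(\alpha^\vee)$ generates $A(-1)$. Then $Y^\sharp=\Z\lambda$, where $\lambda=n'\alpha^\vee$ and $n'=n/\gcd(n,2)$. For an elliptic torus, $(Y^\sharp)_\Gamma=\Z/2$. By Lemma \ref{coinv}, $\iota_\lambda$ and $\iota_{-\lambda}$ therefore induce the same involution $\iota$ of the elliptic conjugacy classes of $\wt G$. The only basic class is $b=1$, and Theorem \ref{main} reads
\[
\Theta_{\Mant_{1,1,\lambda}(\rho)}=2\,\Theta_\rho\circ\iota.
\]
If $4\nmid n$, then $\lambda$ is nonzero in $Y_\Gamma=\Z/2$, and $\iota$ covers the exchange of the two conjugacy classes in an elliptic stable class of $\mathrm{SL}_2(F)$. If $4\mid n$, then $\iota$ covers the identity. The same dichotomy appears in \cite{Li2}. We have not compared $\iota$ with the calibrated conjugation defined there.
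\end{example}

\begin{example}
Let $G=\mathrm{GL}_r$ with $r\ge2$, and assume that $Q(\alpha^\vee)$ generates $A(-1)$. This includes the covers of Kazhdan and Patterson \cite{KP}. For $y$ in the coroot lattice we have $B_Q(y,e_i)=y_iQ(\alpha^\vee)$. So $Y_0^\sharp$ is spanned by the vectors $ne_i-ne_j$.

For an elliptic torus, $\Gamma$ permutes the vectors $ne_i\in Y^\sharp$ transitively. Hence $Y_0^\sharp$ maps to zero in $(Y^\sharp)_\Gamma$, and every class function on the elliptic set is stable. Theorem \ref{JL}, applied to the multiples of $ne_1$, gives isomorphisms
\[
R_1\otimes\Q\cong R_b\otimes\Q
\]
for all basic $b$ of degree divisible by $n$. Multiplication by $r$ clears their denominators. If $\gcd(n,r)=1$, every inner form of $\mathrm{GL}_r$ occurs among these $G_b$. In that case the elliptic genuine characters of the cover of $\mathrm{GL}_r(F)$ span the same space as the genuine characters of a cover of the multiplicative group of a division algebra. This holds for every $p$, including those that divide $n$.
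\end{example}

\end{document}
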